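# Parabolic Higgs bundles and local systems for a real reductive group: a proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Biquard, García-Prada and Mundet i Riera which identifies polystable parabolic $G$-Higgs bundles on a punctured Riemann surface with polystable parabolic $G$-local systems. The group $G$ is real reductive, and the weights and residues are arbitrary. One argument produces the metric on both sides. Polystability enters directly, through the Busemann function of an opposite parabolic reduction, and the relation between residues and monodromies follows from a single integral estimate.

## 1. Introduction

Narasimhan and Seshadri [NS] showed that irreducible unitary representations of the fundamental group of a compact Riemann surface correspond to stable vector bundles of degree zero. Hitchin [Hi], Donaldson [D1], Corlette [C] and Simpson [S1] dealt with non-compact groups by adding a Higgs field. Mehta and Seshadri [MS] dealt with punctures by adding a parabolic structure. Simpson [S2] did both at once for $\mathrm{GL}_n\mathbb C$.

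Biquard, García-Prada and Mundet i Riera [BGM] extended this last correspondence to every real reductive group. Their existence proof minimises the Donaldson functional in weighted Sobolev spaces, relying on the analysis of [B]. It also uses a Jordan–Hölder reduction modelled on [GGM], the regularity theorem of Uhlenbeck and Yau [UY], and an extension lemma from [S1]. The later treatment [HKSZ] adapts their analytic set-up to stable parahoric objects for complex groups.

Here we prove the correspondence (Theorem 5.3), and the two existence theorems behind it (Theorem 4.2), without quoting any of these results or the case of $\mathrm{GL}_n\mathbb C$. The analysis we quote consists of linear elliptic theory, the Leray–Schauder fixed point theorem and classical function theory. Two observations, which we believe to be new, account for most of the saving.

The first concerns polystability. We solve the Dirichlet problem on an exhaustion of the surface. If the solutions diverge, they point towards a parabolic reduction of nonpositive degree, and polystability provides an opposite reduction of degree zero. By the maximum principle, the Busemann function of the opposite reduction is bounded above along the solutions. But it tends to $+\infty$ in the direction of divergence. So there is no need to pass to a stable object or to split off the centre.

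The second concerns the punctures. A solution at bounded distance from a model differs from it by a term $r$ with $\int|\log|z||\,|r|^2<\infty$. This weight is just strong enough to detect the nilpotent part of the model, and the condition reads the same for Higgs bundles and for local systems. The table of residues and monodromies then follows without weighted elliptic theory.

The other ideas have earlier sources, although we prove what we use.

- The definitions, the model metrics and the use of invariant polynomials in Lemma 4.4 come from [S2, BGM]. Describing parabolic structures by bounded gauge transformations is the parahoric point of view [Bo, BGM].
- The Dirichlet problem is due to Donaldson [D2], and the rescaled limit to Simpson [S1]. Mochizuki [Mo] combined the two for stable vector bundles, and this is the work closest to our existence proof.
- Identity (3.2) goes back to Donaldson and Simpson. It replaces the functional also in [ZZZ].
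- Polystability was expressed through opposite points at infinity by Mundet i Riera [Mu]. Busemann functions are used for harmonic maps in [L] and for stability in [KLM].
- Lemma 4.4 borrows from the Carleman–Vekua similarity principle, and Proposition 5.2 from the asymptotic diagonalisation of ordinary differential equations.

Section 2 contains the definitions, and Section 3 two identities and the formula for the degree. Section 4 proves the existence theorem and Section 5 the correspondence. An appendix collects the Lie theory.

## 2. Parabolic Higgs bundles and parabolic local systems

### 2.1. Frames and metrics

Let $X$ be a compact connected Riemann surface, $D\subset X$ a finite nonempty set, and $X'=X\setminus D$. Let $(G,H,\theta,B)$ be a real reductive group in the sense of [Kn, VII.2], with Cartan decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak m$. Extend $B$ complex bilinearly. Let $a\mapsto a^*$ be the antilinear involution of $\mathfrak g^{\mathbb C}$ which fixes $i\mathfrak h\oplus\mathfrak m$, and put $|a|^2=B(a,a^*)$.

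We treat two cases together. In each, $E$ is a principal bundle on $X'$ whose group $R$ has Lie algebra $\mathfrak r=\mathfrak h\oplus\mathfrak q$.

- **Higgs case.** $R=H^{\mathbb C}$ and $\mathfrak q=i\mathfrak h$. The bundle $E$ is holomorphic and carries a holomorphic 1-form $\varphi$ with values in $E(\mathfrak m^{\mathbb C})$.
- **Flat case.** $R=G$ and $\mathfrak q=\mathfrak m$. The bundle $E$ is flat.

A *frame* is a local section of $E$. A *metric* $h$ is a reduction of $E$ to $H$, and its frames are called *unitary*. In a frame $e$, the metric is the map $gH$ to $R/H$ for which $eg$ is unitary. A section $s$ of $E(\mathfrak r)$ is *Hermitian* if it is $\mathfrak q$-valued in unitary frames $\mathbf e$. Then $he^s$ denotes the metric for which $\mathbf e\,e^{-s/2}$ is unitary. Every metric has this form, $t\mapsto he^{ts}$ is a geodesic in each fibre, and we normalise distances by $d(h,he^s)=|s|$.

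For $s\in\mathfrak q$ put
$$P_s=\{g\in R:\ e^{ts}ge^{-ts}\text{ is bounded as }t\to+\infty\}=L_sU_s ,$$
where $L_s$ is the centraliser of $s$ and $U_s$ the unipotent radical. We have $R=P_sH$.

At each puncture fix a coordinate $z=e^{iw}$, with $w=x+iy$, and work on a half-plane $y\ge y_0$. Asymptotic statements refer to $y\to\infty$ in the strip $0\le x\le2\pi$. We omit the index of the puncture. We write $X_j$ for the compact surface obtained by removing the regions $y>j$.

For $m\in H$, a frame on the half-plane is *$m$-periodic* if $e(w+2\pi)=e(w)m$. Let $v$ be a holomorphic function with values in a unitary representation of $H$, such that $v(w+2\pi)=m^{-1}v(w)$. It has a Fourier expansion $\sum v_\nu e^{i\nu w}$, where $\nu$ runs over finitely many cosets of $\mathbb Z$ in $\mathbb R$. Hence
$$|v|\le e^{o(y)}\quad\Longrightarrow\quad v=v_0+O(e^{-\epsilon y}),\qquad mv_0=v_0. \tag{2.1}$$

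### 2.2. Parabolic structures

In the Higgs case, a *weight* is an element $\alpha\in i\mathfrak h$ such that the eigenvalues of $\operatorname{ad}\alpha$ on $\mathfrak h^{\mathbb C}$ lie in $[-1,1]$. This includes the closed Weyl alcove with all its walls. A *parabolic structure* is an extension of $E$ over the puncture, with a marked $P_\alpha$-orbit in the new fibre.

If $e_1$ is a holomorphic frame through the marked orbit, then $e_1z^\alpha$ is $m$-periodic for $m=e^{2\pi i\alpha}$. An $m$-periodic holomorphic frame is *compatible* if it differs from $e_1z^\alpha$ by a bounded map to $R$. The choice of $e_1$ does not matter: two choices differ by $pe^{z\xi(z)}$ with $p\in P_\alpha$, and $z^{-\alpha}pe^{z\xi}z^\alpha$ is bounded.

Conversely, an $m$-periodic holomorphic frame $e$ defines a parabolic structure by means of $ez^{-\alpha}$. Two structures are *meromorphically equivalent* when they have the same compatible frames.

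The pair $(E,\varphi)$ is a **parabolic $G$-Higgs bundle** if $\varphi=\Phi\,dz/z$ with $\Phi$ bounded in compatible frames. By (2.1), $\Phi$ has a limit, the *graded residue*. It is fixed by $m$ and well defined up to the centraliser $Z_{H^{\mathbb C}}(m)$.

In the flat case, a *weight* is any $\beta\in\mathfrak m$. A parabolic structure is a $P_\beta$-orbit of flat frames on the half-plane, again called *compatible*, such that $e(w+2\pi)=e(w)M$ with $M\in P_\beta$. This makes $E$ a **parabolic $G$-local system**. The *graded monodromy* is the projection $M_0$ of $M$ to $L_\beta$, up to conjugation in $L_\beta$.

A metric is **tame** if, in a compatible frame, it is at distance $o(y)$ from the base point of $R/H$ in the Higgs case, or from $e^{-y\beta}H$ in the flat case. In the frame $e_1$ the first reference metric is $e^{-y\alpha}H$, usually written $|z|^{-2\alpha}$.

**Lemma 2.1.** *For a given weight, there is at most one class of compatible frames for which a given metric is tame.*

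*Proof.* Let two such frames differ by $g$. In the Higgs case, apply (2.1) to $g$ and $g^{-1}$ in a faithful representation. In the flat case, the distance between the rays $e^{-y\beta}H$ and $ge^{-y\beta}H$ is convex and $o(y)$, hence bounded. So $g\in P_\beta$. ∎

### 2.3. Parabolic degree and polystability

Let $\chi_s:P_s\to\mathbb R$ be the homomorphism with differential $\operatorname{Re}B(\cdot,s)$, and put
$$b_s(pH)=2\chi_s(p),\qquad p\in P_s .$$
This is $|s|$ times the Busemann function of the ray $e^{-ts/2}H$. In particular it is convex and Lipschitz on $R/H$.

A *reduction of type $s$* is a flat, respectively holomorphic, reduction $\sigma$ of $E$ to $P_s$ over $X'$. In the Higgs case we also require that, in frames of $\sigma$, the field $\varphi$ lie in the sum of the nonpositive eigenspaces of $\operatorname{ad}s$. In that case $\sigma$ is *admissible* if it extends holomorphically over $D$. In the flat case every reduction is admissible.

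Let $\sigma$ be admissible. Near a puncture take a flat frame of $\sigma$, respectively a holomorphic frame of $\sigma$ on the whole disc. After multiplication by a constant $g\in R$ it is compatible, respectively passes through the marked orbit. So in this frame a tame metric is at distance $o(y)$ from the ray $ge^{-y\eta}H$, where $\eta$ is the weight. Define
$$\operatorname{pardeg}(\sigma,s)=\deg(\sigma,s)+\sum_D\ \lim_{y\to\infty}\frac{b_s(ge^{-y\eta}H)}{2y}. \tag{2.2}$$
In the flat case $\deg(\sigma,s)=0$. In the Higgs case it is $\frac i{2\pi}\int_XB(F,s)$, where $F$ is the curvature of any connection on the $L_s$-bundle $\sigma/U_s$. Each limit is $-|s||\eta|$ times the cosine of a Tits angle [KLM], so (2.2) is the parabolic degree of [BGM].

We say that $\sigma$ *splits* if it contains a reduction to $L_s$ over $X'$ with the following two properties.

1. It is flat, respectively holomorphic with $[s,\varphi]=0$.
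2. At each puncture there is a compatible frame in which the section of $E(\mathfrak r)$ defined by $s$ is a constant element of $\mathfrak q$ commuting with the weight.

This says that, up to meromorphic equivalence, $E$ is induced from a parabolic object with group $L_s$. The $L_s$-reduction also determines an *opposite* reduction $\sigma^-$, of type $-s$. For the parabolic structure defined by the frames in (2), both reductions are admissible and
$$\operatorname{pardeg}(\sigma^-,-s)=-\operatorname{pardeg}(\sigma,s). \tag{2.3}$$
Indeed they have the same $L_s$-bundle, and the rays in (2.2) lie in $L_sH$, where $b_{-s}=-b_s$.

**Definition 2.2.** Let $c\in\mathfrak q$ be fixed by $H$, and hence by $R$. A parabolic Higgs bundle or local system is **$c$-polystable** if $\operatorname{pardeg}(\sigma,s)\ge B(c,s)$ for every admissible reduction, and $\sigma$ splits whenever equality holds. *Polystable* means $0$-polystable.

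In [BGM], equality is assumed separately for $s$ central in $\mathfrak g^{\mathbb C}$, and splitting of Higgs bundles is tested for $s$ orthogonal to the centre. This comes to the same thing. For central $s$ the inequality applies to both $\pm s$, and adding a central element to $s$ changes neither $P_s$ nor $\operatorname{ad}s$.

## 3. The equation and the analytic formula for the degree

### 3.1. A common form for the two equations

Take a unitary frame and a holomorphic coordinate $w=x+iy$. Write the flat connection as $\mathcal D_1dx+\mathcal D_2dy$, respectively write $\bar\partial_E+\varphi=\frac12(\mathcal D_1d\bar w+\mathcal D_2dw)$. Then $\mathcal D_k=\partial_k+a_k$ with $a_k$ taking values in $\mathfrak g^{\mathbb C}$, and
$$(\partial_1,\partial_2)=(\partial_x,\partial_y),\quad\text{respectively}\quad(\partial_x+i\partial_y,\ 0).$$
In both cases $\sum\partial_k\overline{\partial_k}=\Delta=\partial_x^2+\partial_y^2$. Put $\mathcal D_k^*=-\overline{\partial_k}+a_k^*$ and $\mathcal D_ks=[\mathcal D_k,s]$. Quantities such as $\Delta|s|^2$ and $|\mathcal Ds|^2=\sum|\mathcal D_ks|^2$ are identified with 2-forms through $dx\wedge dy$, which makes them independent of the coordinate.

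Let $\omega$ be a smooth real 2-form on $X'$ with $\int\omega=2\pi$. Assume that near the punctures
$$|\omega|\le f(y),\qquad f=O(y^{-2}),\qquad\int^\infty yf(y)\,dy<\infty .$$
This makes precise the requirement in [BGM] that $\omega$ grow more slowly than the Poincaré form. An integral condition of this kind is already needed for $G=\mathrm U_1$. We study the equation
$$\mu(h):=\sum_k[\mathcal D_k,\mathcal D_k^*]-2c\,\omega=0. \tag{3.1}$$

A metric determines a pair $(A,\varphi)$, where $\nabla=d+A$ is an $H$-connection. In the Higgs case $\nabla$ is the Chern connection. In the flat case we write the flat connection as $\nabla+\varphi+\varphi^*$. The pair depends real-linearly on $(a_1,a_2)$, and $|\nabla s|\le|\mathcal Ds|$ for Hermitian $s$.

In the Higgs case (3.1) is the Hermite–Einstein equation $F_A+[\varphi,\varphi^*]+ic\,\omega=0$. In the flat case with $c=0$ it says that $h$ is harmonic. For $c=0$, a solution in either case is the same as a solution of *Hitchin's equations*
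$$\bar\partial_A\varphi=0,\qquad F_A+[\varphi,\varphi^*]=0 .$$

### 3.2. The Laplacian of the distance

For a Hermitian section $s$ and $0<\ell\le\infty$, put
$$\mathcal E_\ell(s)=\int_0^\ell|e^{t\operatorname{ad}s/2}\,\mathcal Ds|^2\,dt .$$
The integrand is the squared norm of $\mathcal Ds$ for the metric $he^{ts}$. If $s$ is bounded, then $\mathcal E_1(s)\ge C^{-1}|\mathcal Ds|^2$.

**Lemma 3.1.** *We have*
$$\tfrac12\Delta|s|^2=\mathcal E_1(s)+B\big(\mu(h)-\mu(he^s),s\big). \tag{3.2}$$
*If $\mu(he^s)=0$, then $\Delta(|s|^2+\epsilon)^{1/2}\ge-|\mu(h)|$ for all $\epsilon>0$. Hence $\Delta|s|\ge-|\mu(h)|$ weakly.*

*Proof.* Work in an $h$-unitary frame, and let $\dagger$ denote the involution $*$ for $he^{ts}$. Then $s^\dagger=s$ and $\mathcal D_k^\dagger=e^{-ts}\mathcal D_k^*e^{ts}$. The $t$-derivative of $\mathcal D_k^\dagger$ is $[\mathcal D_k^\dagger,s]=-(\mathcal D_ks)^\dagger$. By invariance of $B$,
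$$\frac d{dt}B(\mu(he^{ts}),s)=\sum_kB\big((\mathcal D_ks)^\dagger,\mathcal D_ks\big)-\sum_k\partial_kB\big((\mathcal D_ks)^\dagger,s\big).$$
Since $B((\mathcal D_ks)^\dagger,s)=\frac12\overline{\partial_k}|s|^2$, integration over $0\le t\le1$ gives (3.2).

Where $s\ne0$, the component of $\mathcal D_ks$ along $s$ has length $|\partial_k|s||$ and is fixed by $e^{t\operatorname{ad}s}$. So $\mathcal E_1(s)\ge|d(|s|^2+\epsilon)^{1/2}|^2$, and the inequality follows. ∎

### 3.3. The Laplacian of a Busemann function

Let $\sigma$ be a reduction of type $s$ and $h$ a metric. The unitary frames of $\sigma$ differ by elements of $P_s\cap H$, which fix $s$. So there is an *associated* Hermitian section $u$, equal to $s$ in these frames. Put
$$\kappa(h,\sigma)=B(\mu(h),u)+\mathcal E_\infty(u)\ \ge\ -|s|\,|\mu(h)| .$$

**Proposition 3.2.** (a) *In a flat, respectively holomorphic, frame of $\sigma$,*
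$$\Delta b_s(h)=\kappa(h,\sigma)+2B(c,s)\,\omega .$$
(b) *If $\sigma$ is admissible, $h$ is tame and $\mu(h)\in L^1$, then*
$$\int_{X'}\kappa(h,\sigma)=4\pi\big(\operatorname{pardeg}(\sigma,s)-B(c,s)\big).$$

*Proof.* (a) Let $e$ be the frame, and choose a $P_s$-valued function $p$ with $ep$ unitary. In the frame $ep$ we have $u=s$, and $a_k=\sum_{\lambda\le0}a_{k,\lambda}$ along the eigenspaces of $\operatorname{ad}s$. Thus $\mathcal E_\infty(u)=-\sum\lambda|a_{k,\lambda}|^2$, while
$$B([\mathcal D_k,\mathcal D_k^*],s)=2\operatorname{Re}\overline{\partial_k}B(a_k,s)+\sum_\lambda\lambda|a_{k,\lambda}|^2 .$$
The form $B(p^{-1}dp,s)$ is closed, so locally it is $d\zeta$ with $\operatorname{Re}\zeta=\chi_s(p)$. Whenever $\partial_k\ne0$ we have $a_k=p^{-1}\partial_kp$, so $B(a_k,s)=\partial_k\zeta$. The first terms on the right therefore add up to $2\Delta\chi_s(p)=\Delta b_s(h)$.

(b) In the flat case $d\,b_s(h)$ is a global 1-form. In the Higgs case choose a metric $h_1$ which is smooth on $X$. Then $b_s(h)-b_s(h_1)$ is a global function, and $\Delta b_s(h_1)=2iB(F,s)$ for the Chern connection induced by $h_1$ on $\sigma/U_s$. In both cases Stokes' theorem gives
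$$\int_{X_j}\Delta b_s(h)=4\pi\deg(\sigma,s)+\sum_DI'(j)+o(1),\qquad I(y)=\int_0^{2\pi}b_s(h)\,dx ,$$
where $I$ is computed in the frames used for (2.2). By (a), $I''$ is bounded below by an integrable function. So $I'$ has a limit in $(-\infty,\infty]$, which must be $\lim I(y)/y$. As $h$ is tame and $b_s$ is Lipschitz, this is $4\pi$ times the local term in (2.2). ∎

## 4. Hitchin–Kobayashi correspondence

### 4.1. Models and the initial metric

**Definition 4.1.** A *model* is a triple $(m,S,Y)$, where $m\in H$ and $S,Y\in\mathfrak m^{\mathbb C}$ are fixed by $m$. We require that $S$ commute with $S^*$, $Y$ and $Y^*$, and that $[Z,Y]=-2Y$ for $Z=[Y^*,Y]$.

A model defines the following elements of $\mathfrak g$, which satisfy $[T,N]=-2N$:
$$\beta=S+S^*,\quad\gamma=i(S^*-S),\quad T=Y+Y^*,\quad N=\tfrac i2(Y^*-Y+Z).$$
In an $m$-periodic unitary frame $\mathbf e$, consider the pair
$$A_0=-\frac{iZ}{2y}\,dx,\qquad\varphi_0=\Big(S+\frac Y{2y}\Big)\frac{dz}z. \tag{4.1}$$
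The frame $\mathbf e\,(2y)^{Z/2}$ is holomorphic, and in it $\varphi_0=(S+Y)\,dz/z$. The connection
$$d+A_0+\varphi_0+\varphi_0^*=d-\Big(\gamma+\frac Ny\Big)dx-\Big(\beta+\frac T{2y}\Big)dy$$
has the flat frame $\mathbf e\,g_0$, where $g_0=e^{y\beta}y^{T/2}e^{x(\gamma+N)}$. So (4.1) solves Hitchin's equations, and its local invariants are given by the following table.

| | Weight | Graded residue or monodromy |
|---|---|---|
| Higgs bundle | $\alpha$, where $e^{2\pi i\alpha}=m$ | $S+Y$ |
| Local system | $\beta=S+S^*$ | $m\,e^{2\pi(\gamma+N)}$ |

(The table in the arXiv version of [BGM] has $-2N$ in place of $N$. A positive factor does not affect the conjugacy class. Our sign is also the one given by their model connection, since $\log|z|^2<0$.)

By Lemma A.1, at each puncture every parabolic Higgs bundle or local system has a compatible frame $e$ in which its invariants are those of some model. We use it to define a metric $h_0$ near the puncture.

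In the Higgs case, declare $\mathbf e=e\,(2y)^{-Z/2}$ to be unitary. In the flat case, choose a smooth map $n:\mathbb R\to U_\beta$ with $n(x+2\pi)=M^{-1}n(x)M_0$, which is possible because $U_\beta$ is connected. Declare $\mathbf e=e\,n\,g_0^{-1}$ to be unitary.

In both cases $\mathbf e$ is $m$-periodic and $h_0$ is tame. In the frame $\mathbf e$, the pair $(A,\varphi)$ differs from (4.1) by $O(e^{-\epsilon y})$, together with all derivatives. In the Higgs case this follows from (2.1). In the flat case the difference of connections is $\operatorname{Ad}(g_0)(n^{-1}dn)$, and $\operatorname{ad}\beta$ is negative on the Lie algebra of $U_\beta$.

Extend $h_0$ smoothly to $X'$. This is the initial metric of [BGM]. Its curvature $F_A$ is integrable, and after enlarging $f$ we have $|\mu(h_0)|\le f(y)$.

### 4.2. The existence theorem

In the Higgs case, call a tame metric *adapted* if $F_A\in L^1$ and $dh\in L^2$, where $h$ is viewed as a map to $R/H$ in a compatible frame.

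**Theorem 4.2.** *A parabolic $G$-Higgs bundle or parabolic $G$-local system has a tame metric with $\mu(h)=0$ if and only if it is $c$-polystable. Every such metric is at bounded distance from $h_0$, and is adapted in the Higgs case. Any two of them are related by an automorphism which preserves the compatible frames.*

Adaptedness is meant here in its invariant form, with norms taken for $h$. In [BGM] it is written for a logarithm of $h$ in a holomorphic frame, with norms taken for $|z|^{-2\alpha}$, and serves to justify the degree formula. We neither use nor check that coordinate form, since Proposition 3.2 needs only tameness.

### 4.3. Necessity of polystability

Let $h$ be a tame solution and $\sigma$ an admissible reduction. Then $\kappa(h,\sigma)=\mathcal E_\infty(u)\ge0$, so Proposition 3.2 gives the required inequality. If equality holds, then $\mathcal Du=0$. The frames in which $u=s$ then form an $L_s$-reduction with property (1) of Section 2.3. We check property (2), using that $u$ has constant norm for the tame metric $h$.

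In the flat case, $u$ is a constant $u_0$ in a compatible frame, and $|\operatorname{Ad}(e^{y\beta})u_0|\le e^{o(y)}$. So $u_0\in\mathfrak p_\beta$. Since $u_0$ is conjugate to $s$ and $G=P_\beta H$, a change of compatible frame brings $u_0$ into $\mathfrak m\cap\mathfrak p_\beta$. Applying $*$ shows that this space lies in $\mathfrak p_\beta\cap\mathfrak p_{-\beta}$, so it commutes with $\beta$.

In the Higgs case, (2.1) shows that in a compatible frame $e$ the section $u$ tends to a limit $u_0$ fixed by $m$. The adjoint orbit of $s$ is closed, so it contains $u_0$. For large $y$ there is then a unique small $\xi(w)\in[\mathfrak h^{\mathbb C},u_0]$ with $u=\operatorname{Ad}(e^\xi)u_0$. It is holomorphic, and by uniqueness $e\,e^\xi$ is $m$-periodic. This frame is compatible, and in it $u=u_0$.

Finally, $\exp(i\mathbb Ru_0)$ is a relatively compact subgroup of $Z_{H^{\mathbb C}}(m)$. A constant change of frame therefore moves it into a maximal torus of $Z_H(m)$ whose Lie algebra contains $i\alpha$. Thus $\sigma$ splits. ∎

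### 4.4. Preliminaries: the Dirichlet problem and weak reductions

**Lemma 4.3.** (a) *On each $X_j$ there is a smooth solution $h_j=h_0e^{s_j}$ of (3.1) with $s_j=0$ on $\partial X_j$.*

(b) *If $h_0e^s$ solves (3.1) on a disc, then each derivative of $s$ on a smaller disc is bounded in terms of $\sup|s|$ and of $C^l$ bounds for $a_k$ and $c\,\omega$.*

*Proof.* We have
$$\mu(h_0e^s)=\mu(h_0)+\sum_k\mathcal D_k\Big(\frac{1-e^{-\operatorname{ad}s}}{\operatorname{ad}s}[\mathcal D_k^*,s]\Big).$$
After applying $e^{\operatorname{ad}s/2}$, this is $\mathfrak q$-valued with second order part $-\frac{\sinh(\operatorname{ad}s/2)}{\operatorname{ad}s/2}\Delta s$. So (3.1) is equivalent to the case $\tau=1$ of a system
$$(\nabla_x^2+\nabla_y^2)s=\tau\,Q(s,\nabla s),\qquad0\le\tau\le1, \tag{4.2}$$
where $Q$ is smooth, and polynomial of degree at most two in $\nabla s$.

Identity (3.2) is pointwise, and every 1-jet extends to a 2-jet which solves (3.1) at that point. Hence $B(Q(s,\nabla s),s)+|\nabla s|^2=\mathcal E_1(s)+B(\mu(h_0),s)$ for every $s$. A solution of (4.2) therefore satisfies
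$$\tfrac12\Delta|s|^2=\tau\,\mathcal E_1(s)+(1-\tau)|\nabla s|^2+\tau B(\mu(h_0),s).$$
As in Lemma 3.1, $\Delta|s|\ge-|\mu(h_0)|$. In the situation of (a), the maximum principle thus bounds $|s|$ independently of $\tau$. Once $|s|$ is bounded we have, in either situation,
$$|\Delta s|\le C(1+|ds|^2),\qquad\Delta|s|^2\ge C^{-1}|ds|^2-C .$$

These inequalities bound the gradient. Suppose not, and take a sequence of solutions with unbounded gradients. Choose points which maximise $|\nabla s|$ in case (a), or $|\nabla s|$ times the distance to the boundary in case (b). Dilate so that $|\nabla s|=1$ at these points. Then $ds$ and $\Delta s$ are bounded on larger and larger domains.

By the $W^{2,p}$ estimates, a subsequence converges locally in $C^1$ to a bounded nonconstant map $s$ with $\Delta|s|^2\ge C^{-1}|ds|^2$. It is defined on the plane, or on a half-plane with zero boundary values. Extended by zero if necessary, $|s|^2$ is a bounded subharmonic function on $\mathbb C$, hence constant. So $ds=0$, a contradiction.

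Elliptic bootstrapping now gives (b). For (a), let $\mathcal Ts$ solve $(\nabla_x^2+\nabla_y^2)\mathcal Ts=Q(s,\nabla s)$ with zero boundary values. This is a continuous compact map on the Banach space of $C^1$ Hermitian sections. Such a map has a fixed point if the solutions of $s=\tau\mathcal Ts$, $0\le\tau\le1$, form a bounded set [GT, Theorem 11.3]. These solutions are smooth, and we have just bounded them. ∎

**Lemma 4.4.** *Let $u$ be a bounded $h_0$-Hermitian section on $X'$, locally of class $W^{1,2}$, with $\int\mathcal E_\infty(u)<\infty$. Then $u$ is the section associated with an admissible reduction.*

*Proof.* Finiteness of the integral forces $\mathcal D_ku$ to lie, almost everywhere, in the sum of the negative eigenspaces of $\operatorname{ad}u$.

*The type is constant.* Let $P$ be a real $H$-invariant polynomial on $\mathfrak q$. Its gradient $P'(u)$ commutes with $u$, so $\partial_kP(u)=B(P'(u),\mathcal D_ku)=0$. Hence the real function $P(u)$ is constant. Such polynomials separate $H$-orbits, so $u$ takes values in the orbit of a single $s\in\mathfrak q$.

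*The section is smooth.* Let $\Pi$ be the orthogonal projection of $E(\mathfrak g^{\mathbb C})$ onto the eigenspaces of $\operatorname{ad}u$ with eigenvalue at most $\lambda$. It is a fixed polynomial in $\operatorname{ad}u$. Both $\operatorname{ad}u$ and $\operatorname{ad}\mathcal D_ku$ preserve its image, and so does $[\mathcal D_k,\Pi]$. With $\Pi^2=\Pi$, this gives $(1-\Pi)\Pi_{\bar w}=0$ in a flat or holomorphic frame.

The Cauchy transform $\mathcal C$ is a right inverse of $\partial_{\bar w}$, and is bounded from $L^{4/3}(\mathbb C)$ to $L^4(\mathbb C)$ by the Hardy–Littlewood–Sobolev inequality. Since $\Pi_{\bar w}\in L^2$, the operator $v\mapsto\mathcal C(\Pi_{\bar w}v)$ has norm at most $1/3$ on $L^4$ of a small disc. So the equation $v=1-\mathcal C(\Pi_{\bar w}v)$ has a matrix solution with $\|v-1\|_4\le\frac12\|1\|_4$, for the operator norm. In particular $v$ is invertible on a set of positive measure. The product rule, justified by mollifying $v$, gives
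$$(\Pi v)_{\bar w}=(1-\Pi)\Pi_{\bar w}v=0 .$$
Thus $\Pi v$ is holomorphic, and its generic rank is that of $\Pi$. The saturation of its image is a holomorphic subbundle equal almost everywhere to the image of $\Pi$. So every $\Pi$ is smooth. Hence $\operatorname{ad}u$ is smooth, and so is $u$, whose central component is constant.

The unitary frames in which $u=s$ generate a $P_s$-reduction $\sigma$. In these frames $\mathcal D_ku=[a_k,s]$, so $a_k$ lies in the nonpositive eigenspaces of $\operatorname{ad}s$. This says that $\sigma$ is a reduction of type $s$.

*The reduction extends.* Only the Higgs case is concerned. Let $V\subset E(\mathfrak h^{\mathbb C})$ be the subbundle with fibre $\mathfrak p_s$, of rank $d$. Its curvature is integrable by the Gauss–Codazzi formula, since $F_A\in L^1$ and $\nabla u\in L^2$. Take a nowhere vanishing holomorphic section $v$ of $\det V\subset\Lambda^dE(\mathfrak h^{\mathbb C})$ on the punctured disc. Then $\Delta\log|v|\in L^1$, so the mean of $\log|v|$ over the circle at height $y$ is $O(y)$.

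Trivialise $E$ on the whole disc. Since $h_0$ is tame, the mean of $\log|l(v)|$ is at most $O(y)$ for each constant linear form $l$. By Jensen's formula, $l(v)$ either vanishes identically or has finitely many zeros near the puncture. So a nonconstant ratio of two coordinates of $v$ takes each value finitely often there, and by Picard's theorem it is meromorphic. Hence $[v]$ extends holomorphically. Each component of $H^{\mathbb C}/P_s$ embeds as a closed submanifold of $\mathbb P(\Lambda^d\mathfrak h^{\mathbb C})$, so $\sigma$ extends too. ∎

### 4.5. Sufficiency of polystability

Assume $c$-polystability. Let $h_j=h_0e^{s_j}$ be given by Lemma 4.3, extend $s_j$ by zero, and put $\ell_j=\sup|s_j|$. If the $\ell_j$ are bounded, then by Lemma 4.3(b) a subsequence converges to a solution at bounded distance from $h_0$, and we are done. So suppose that $\ell_j\to\infty$ along a subsequence, and put $u_j=s_j/\ell_j$.

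Fix a smooth area form $\mathrm{vol}$ of total mass one on $X$. Let $\Gamma\le0$ be a symmetric Green's function, so that $\Delta\Gamma(p,\cdot)=\delta_p-\mathrm{vol}$. The mean of $-\log|z-z_0|$ over $|z|=e^{-y}$ is at most $y$, and $\int yf<\infty$. Therefore
$$C_0:=\sup_p\int|\Gamma(p,\cdot)|\,|\mu(h_0)|<\infty .$$

*Step 1: the limiting reduction.* The function $|s_j|^2$ vanishes to second order on $\partial X_j$, so the inequality of Lemma 3.1 holds on all of $X$. Green's formula gives
$$\ell_j\le\int|s_j|\,\mathrm{vol}+C_0. \tag{4.3}$$
Integrating (3.2) over $X_j$, and using $\mathcal E_1(\ell u)=\ell\,\mathcal E_\ell(u)$, we also get
$$\int B(\mu(h_0),u_j)+\mathcal E_{\ell_j}(u_j)=0 .$$
Hence $\mathcal Du_j$ is bounded in $L^2$. A subsequence of the $u_j$ converges to a bounded section $u$, almost everywhere and weakly in $W^{1,2}_{\rm loc}$. By (4.3), $\int|u|\,\mathrm{vol}=1$.

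For each $t$, the sections $e^{t\operatorname{ad}u_j/2}\mathcal Du_j$ converge weakly in $L^2$ to $e^{t\operatorname{ad}u/2}\mathcal Du$. Lower semicontinuity of the norm and Fatou's lemma give
$$\int B(\mu(h_0),u)+\mathcal E_\infty(u)\le0 .$$
By Lemma 4.4, $u$ is associated with an admissible reduction $\sigma$ of some type $s\ne0$, and the inequality reads $\int\kappa(h_0,\sigma)\le0$. By Proposition 3.2(b) and polystability, this integral is zero and $\sigma$ splits.

*Step 2: the opposite reduction is a barrier.* Put $\kappa^-=\kappa(h_0,\sigma^-)$. Tameness depends only on the compatible frames, so Proposition 3.2(b) applies to the parabolic structure in (2.3). It gives $\int\kappa^-=0$. The function $\psi(p)=\int\Gamma(p,\cdot)\,\kappa^-$ therefore satisfies $\Delta\psi=\kappa^-$ on $X'$. Since $\Gamma\le0$ and $\kappa^-\ge-|s||\mu(h_0)|$, we have $\psi\le|s|C_0$.

Using any frame of $\sigma^-$, define a function on $X_j$ by
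$$\phi_j=b_{-s}(h_j)-b_{-s}(h_0).$$
It vanishes on $\partial X_j$. By Proposition 3.2(a), $\Delta(\phi_j+\psi)=\kappa(h_j,\sigma^-)\ge0$. The maximum principle gives, for all $j$,
$$\phi_j\le|s|C_0-\psi. \tag{4.4}$$

*Step 3: the contradiction.* Work at a point where $u_j\to u$, in a frame of the $L_s$-reduction. Write $h_0=gH$ with $g\in P_s$. Then $h_0e^{tu}=ge^{-ts/2}H$ stays at bounded distance from $e^{-ts/2}H$, where $b_{-s}$ takes the value $t|s|^2$. So we can fix $t>0$ with
$$b_{-s}(h_0e^{tu})-b_{-s}(h_0)>1 .$$
For large $j$ the same holds with $u_j$ in place of $u$, and $\ell_j>t$. Convexity of $b_{-s}$ along the geodesic from $h_0$ to $h_j$ then gives $\phi_j\ge\ell_j/t$ at this point. This contradicts (4.4). ∎

### 4.6. Behaviour at the punctures

**Proposition 4.5.** *Let $h=h_0e^s$ be a tame solution. Then $s$ is bounded, and in the $m$-periodic unitary frame $\mathbf e\,e^{-s/2}$ we have*
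$$(A,\varphi)=(A_0,\varphi_0)+r,\qquad\int y\,|r|^2\,dx\,dy<\infty. \tag{4.5}$$
*If $c=0$, then $r\to0$ with all its derivatives. In the Higgs case $h$ is adapted.*

*Proof.* The function $\rho(y)=\int_y^\infty(t-y)f(t)\,dt$ is bounded and satisfies $\rho''=f$. By Lemma 3.1, $|s|+\rho$ is subharmonic. It is also $o(y)$, so comparison with $\epsilon y$ bounds it by its maximum on a fixed circle.

Let $J(y)$ be the mean of $|s|^2+C\rho$ over the circle at height $y$. By (3.2), for large $C$ the function $J''$ dominates a positive multiple of the mean of $|\mathcal Ds|^2$. A bounded convex function on a half-line satisfies $\int yJ''<\infty$. So $\int y|\mathcal Ds|^2<\infty$. In the new frame the operators are $e^{s/2}\mathcal D_ke^{-s/2}=\mathcal D_k+O(|\mathcal D_ks|)$, which proves (4.5).

If $c=0$, Lemma 4.3(b) on unit discs bounds all derivatives of $s$, and hence of $r$. As $r\in L^2$, they all tend to zero.

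In the Higgs case $h=(2y)^{-Z/2}e^{-s/2}H$ in the frame $e$, so $dh\in L^2$. For the curvature, work in the new frame and put $\Theta=2iF_A=2c\,\omega-[a_2,a_2^*]$. The Bochner formula for the holomorphic section $a_2$ gives
$$\Delta|a_2|^2\ge-B(\Theta,[a_2,a_2^*])\ge\tfrac12|\Theta|^2-Cy^{-4}.$$
Since $a_2$ is bounded, (4.5) shows that $|a_2|^2$ differs from a constant by an $L^2$ function. Multiply by a cutoff function of $y/n$ and integrate by parts. This gives $\int_{n\le y\le2n}|\Theta|^2=O(n^{-3/2})$, hence $\int_{n\le y\le2n}|\Theta|=O(n^{-1/4})$. Summing over powers of two, we find $F_A\in L^1$. ∎

### 4.7. Uniqueness

Let $h$ and $he^s$ be tame solutions. Then $|s|$ is bounded and subharmonic on $X'$, hence constant. By (3.2), $\mathcal Ds=0$. So $e^{-s/2}$ is an automorphism of the Higgs bundle or local system over $X'$ which takes $h$ to $he^s$. By Lemma 2.1 it preserves the compatible frames. This completes the proof of Theorem 4.2. ∎

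## 5. From Higgs bundles to local systems and back

From now on $c=0$.

### 5.1. The type of a solution

A solution of Hitchin's equations has *type* $(m,S,Y)$ at a puncture if (4.5) holds in some $m$-periodic unitary frame, with $r\to0$ together with all its derivatives. By Proposition 4.5, a tame solution, on either side, has the type of any model which represents its local invariants.

**Lemma 5.1.** *The type of a solution is unique up to conjugation by $H$.*

*Proof.* Suppose the solution has type $(m,S,Y)$ in the frame $\mathbf e$ and type $(m',S',Y')$ in the frame $\mathbf ek$, with errors $r$ and $r'$. Then $k(w+2\pi)=m^{-1}k(w)m'$. Also $dk\to0$, because both connection forms tend to zero.

Since $\int y\cdot y^{-2}\,dy$ diverges, (4.5) provides points $w_j$ of the strip, with $y_j\to\infty$, at which $|r|+|r'|=o(1/y_j)$. After passing to a subsequence and conjugating the second model, we may assume that $k_j=k(w_j)\to1$. Then $k(w_j+2\pi)\to1$ as well, so $m'=m$. Comparing the Higgs fields at $w_j$ gives
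$$\operatorname{Ad}(k_j^{-1})\Big(S+\frac Y{2y_j}\Big)=S'+\frac{Y'}{2y_j}+o(1/y_j).$$
Hence $S'=S$, and $2y_j(\operatorname{Ad}(k_j^{-1})S-S)\to Y'-Y$. This limit is tangent at $S$ to the compact submanifold $\operatorname{Ad}(H)S$, so it lies in the image of $\operatorname{ad}S$. It also lies in the kernel. As $\operatorname{ad}S$ is a normal operator, $Y'=Y$. ∎

### 5.2. The induced parabolic structures

**Proposition 5.2.** *Consider a solution of type $(m,S,Y)$, where $m=e^{2\pi i\alpha}$ for a weight $\alpha$. Its Higgs bundle and its flat bundle have parabolic structures, of weights $\alpha$ and $\beta=S+S^*$, for which the metric is tame. Their local invariants are those of the table in Section 4.1.*

*Proof.* In the Higgs case put $\delta=-i\partial_x$. In the flat case restrict to the line $x=0$ and put $\delta=-\beta$. In the frame $\mathbf e$, the operator $-i\mathcal D_1$, respectively $\mathcal D_2$, has the form $\partial_y+\delta+a$. Here $a$ is $\mathfrak r$-valued and tends to zero with its derivatives. We first make $a$ commute with $\delta$.

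Consider $\mathfrak r$-valued functions $\xi$, subject in the Higgs case to $\xi(w+2\pi)=\operatorname{Ad}(m^{-1})\xi(w)$. Decompose them as $\xi=\sum\xi_\nu$ with $[\delta,\xi_\nu]=\nu\xi_\nu$. The eigenvalues $\nu$ are real, and $\sum_{\nu\ne0}\nu^{-2}<\infty$. Let $\mathcal B$ be the Banach Lie algebra of those $\xi$ whose components are continuous in $y\in\mathbb R$ and vanish at infinity, with $\|\xi\|=\sum_\nu\sup|\xi_\nu|<\infty$.

For $\nu\ne0$, convolution with a one-sided exponential inverts $\partial_y+\nu$, with norm $1/|\nu|$. So $K\xi=\sum_{\nu\ne0}(\partial_y+\nu)^{-1}\xi_\nu$ defines a bounded operator on $\mathcal B$, and $K\xi$ is of class $C^1$. We have
$$e^{-K\xi}(\partial_y+\delta+\xi_0)e^{K\xi}=\partial_y+\delta+e^{-\operatorname{ad}K\xi}\xi_0+\frac{1-e^{-\operatorname{ad}K\xi}}{\operatorname{ad}K\xi}(\xi-\xi_0).$$
The last two terms define an analytic map $\mathcal B\to\mathcal B$ whose derivative at $0$ is the identity. If we cut $a$ off below a large value of $y$, it becomes small in $\mathcal B$, since $\nu^2a_\nu$ is a component of $[\delta,[\delta,a]]$. By the inverse function theorem it is the image of some $\xi$. So for large $y$ our operator is $\partial_y+\delta+\xi_0$ in the frame $\mathbf e\,e^{-K\xi}$.

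Now solve $k'=-\xi_0k$, with $k(y)$ in the centraliser of $m$, respectively of $\beta$. The path $k^{-1}H$ has speed at most $2|\xi_0|\to0$. Hence it stays at distance $o(y)$ from the base point.

In the Higgs case, $\mathbf e\,e^{-K\xi}k$ is an $m$-periodic holomorphic frame. It defines a parabolic structure of weight $\alpha$ for which the metric is tame. In this frame $|\Phi|\le e^{o(y)}$, so $\Phi$ is bounded by (2.1).

In the flat case, $\mathbf e\,e^{-K\xi}k\,e^{y\beta}$ is parallel along $x=0$. Extend it to a flat frame, with monodromy $M$. On that line the metric is at distance $o(y)$ from $e^{-y\beta}H$. The same holds on the strip, because $\varphi$ is bounded and so the map $h$ is Lipschitz. Since $h(w+2\pi)=M^{-1}h(w)$, the proof of Lemma 2.1 shows that $M\in P_\beta$.

By Lemma A.1, the invariants of either structure are represented by some model $(m',S',Y')$, with $m'=m$ in the Higgs case and $\beta'=\beta$ in the flat case. By Proposition 4.5 the solution also has this type. By Lemma 5.1 the two models are conjugate by an element of $H$, which then centralises $m$, respectively $\beta$. So the invariants are those of $(m,S,Y)$. ∎

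### 5.3. The correspondence

**Theorem 5.3.** *At each puncture fix a weight $\alpha$ and a model $(m,S,Y)$ with $m=e^{2\pi i\alpha}$. There are natural bijections between the following sets:*

1. *polystable parabolic $G$-Higgs bundles with weights $\alpha$ and graded residues conjugate to $S+Y$, up to isomorphism and meromorphic equivalence;*
2. *solutions of Hitchin's equations on $X'$ of types $(m,S,Y)$, up to isomorphism;*
3. *polystable parabolic $G$-local systems with weights $\beta=S+S^*$ and graded monodromies conjugate to $m\,e^{2\pi(\gamma+N)}$, up to isomorphism.*

*If all the $\beta$ vanish, then (3) is the set of conjugacy classes of reductive representations $\pi_1(X')\to G$ with these conjugacy classes around the punctures.*

*Proof.* Proposition 5.2 and Lemma 2.1 attach to a solution a parabolic Higgs bundle and a parabolic local system with the stated invariants. Both are polystable by Theorem 4.2. This defines maps from (2) to (1) and to (3). They are surjective by the existence statement of Theorem 4.2, Proposition 4.5 and Lemma 2.1. They are injective by the uniqueness statement.

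If all the $\beta$ vanish, then all parabolic degrees vanish and all flat frames are compatible. Polystability then says that whenever the image of the representation lies in a parabolic subgroup, it lies in one of its Levi subgroups. That is, the representation is reductive. ∎

By Lemma A.1, every weight $\alpha$ and every graded residue occurs in (1). Likewise every weight $\beta$ and every monodromy in the identity component of $G$ occurs in (3), because each element of the identity component of $H$ is $e^{2\pi i\alpha}$ for some weight $\alpha$. This is the full range of [BGM].

The moduli spaces of [BGM] are constructed by identifying (1) and (3) with (2), so Theorem 5.3 is also the correspondence between them. For that construction and its smooth structure, [BGM] refers to the literature, and we do not revisit it.

## Appendix A. Lie theory

We quote three classical facts about a real reductive group. They apply equally to the centraliser of any set of elements of $H$ and $\mathfrak m$ used below, since these centralisers are reductive and $\theta$-stable.

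(a) [KR] The semisimple and nilpotent parts of an element of $\mathfrak m^{\mathbb C}$ lie in $\mathfrak m^{\mathbb C}$. A semisimple element of $\mathfrak m^{\mathbb C}$ is conjugate under $H^{\mathbb C}$ into the complexification of an abelian subspace of $\mathfrak m$.

(b) [KR, Se] A nilpotent element of $\mathfrak m^{\mathbb C}$, respectively of $\mathfrak g$, is conjugate under $H^{\mathbb C}$, respectively under $G$, to an element $v$ with $[[v^*,v],v]=-2v$.

(c) [He, IX.7] Every element of $G$ is conjugate to $m\exp(\gamma+N)$, where $m\in H$, $\gamma\in\mathfrak m$, $N$ is nilpotent, and $\gamma$ and $N$ commute and are fixed by $m$. (This Jordan decomposition lifts from the adjoint group, because an element with image in $\operatorname{Ad}(H)$ is the product of an element of $H$ and the exponential of a central element of $\mathfrak m$.)

**Lemma A.1.** *Let $m\in H$. Every element of $\mathfrak m^{\mathbb C}$ fixed by $m$ is conjugate under $Z_{H^{\mathbb C}}(m)$ to $S+Y$ for some model $(m,S,Y)$.*

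*Let $\beta\in\mathfrak m$. Every element of $L_\beta$ is conjugate in $L_\beta$ to $m\,e^{2\pi(\gamma+N)}$ for some model with $S+S^*=\beta$.*

*Proof.* For the first claim, (a) in the centraliser of $m$ gives a Jordan decomposition $S+Y$ with $[S,S^*]=0$. As $\operatorname{ad}S$ is normal, $Y$ also commutes with $S^*$. Now apply (b) in the centraliser of $m$, $S$ and $S^*$.

For the second claim, apply (c) in $L_\beta$, and then (b) in the centraliser of $m$, $\beta$ and $\gamma$. We obtain $m\,e^{2\pi(\gamma+N)}$ with $[T,N]=-2N$ for $T=[N^*,N]$. Put
$$S=\tfrac12(\beta+i\gamma),\qquad Y=\tfrac12\big(T+i(N+N^*)\big).$$
Then $Z=i(N^*-N)$, $[Z,Y]=-2Y$ and $\frac i2(Y^*-Y+Z)=N$, as required. ∎
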